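\documentclass[11pt,onecolumn,conference]{IEEEtran}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Sr}{\mathcal{S}}

\begin{document}

\title{Partial Secrecy with Memory and Delay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how much secret key is needed to force distortion on an eavesdropper who intercepts a lossless transmission and also sees the source with a delay of $d$ symbols. The optimal tradeoff was known for memoryless sources with $d=1$. For longer delays only inner and outer bounds were known.

We characterize the tradeoff for every stationary ergodic source and every delay. For $d=1$ the answer is a one-step formula, which is a linear program for Markov sources. For $d\geq 2$ it is a limit with an explicit error bound, and we prove that the limit cannot be removed. For one memoryless source on seven letters and every $d\geq2$, the boundary has infinitely many linear pieces, and the region has no finite-letter characterization. For memoryless sources we also find the exact constant in the $1/d$ decay of the key rate. As an example, forcing Hamming distortion $D$ on Bernoulli-$p$ bits takes a key rate asymptotic to $D/(pd)$.
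\end{abstract}

\section{Introduction}

Many secrets have a short life. Orders are carried out, prices are posted, and moves are played. Once a symbol becomes public it helps an eavesdropper in two ways. It exposes part of the key, and, if the source has memory, it helps to predict the symbols that follow.

Shannon \cite{Shannon} showed that perfect secrecy, which is immune to any attack on the key, requires a key rate as large as the entropy rate of the source. With less key, the designer must decide what to protect. Cuff \cite{Cuff10} made this a rate-distortion problem in which the eavesdropper estimates each symbol from the transmission and all earlier symbols. For a memoryless source he showed that key rate $R_0$ forces distortion $D$ exactly when some auxiliary variable $U$ satisfies
\begin{equation}\label{cuff}
R_0\geq H(X|U),\qquad D\leq \min_{z(\cdot)}\E\,\rho(X,z(U)),
\end{equation}
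where $\rho$ is the distortion function.

This result assumes that the source has no memory and that each symbol is disclosed at once. We remove both assumptions, and they turn out to play very different roles. Memory preserves the form of \eqref{cuff}. One extra step of delay rules out every formula of this kind.

\section{Partial Secrecy and Disclosure}

Yamamoto \cite{Yamamoto} measured the secrecy of a cipher by the distortion of an eavesdropper who sees only the transmission. Schieler and Cuff \cite{SC12} showed that in this setting any key of unbounded size forces the largest possible distortion. Disclosure of the past is what makes the key rate matter.

The closest work to ours is the general theory of Schieler and Cuff \cite{SC14}. For memoryless sources, they extend \eqref{cuff} to lossy communication and noisy disclosure. They also introduce disclosure with delay $d$. For that problem they give an inner bound, obtained by treating $d$ symbols as one, and an outer bound, in which the key rate of the undelayed problem is divided by $d$. They conclude that the key rate for lossless communication is of order $1/d$, and they give an example in which the bounds meet. The exact region and the constant in front of $1/d$ are left undetermined. We address both for lossless communication with noiseless disclosure.

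One would most like a single-letter formula for every delay, and we show that none exists. K\"orner \cite{Korner} raised the question of what such a statement should mean. Agarwal \cite{Agarwal} ruled out a class of finite-letter formulas for channels with memory. Li \cite{Li} showed that first-order formulas with \emph{unbounded} auxiliary alphabets can express very general capacity regions, so some cardinality restriction is needed. Our example is memoryless. We exclude all formulas with bounded alphabets by means of Wilkie's theorem on the real exponential field \cite{Wilkie}.

Several other tools are borrowed. The code uses soft covering and a likelihood encoder, as in \cite{Cuff08,SC14}. Memory is handled by drawing in advance a decision for every possible past, which is Kuhn's passage from behavior strategies to mixed strategies \cite{Kuhn}. The reduction to corner points is from \cite{Cuff10}. The infinitely many slopes in our example arise as they do in disordered Ising chains at zero temperature \cite{DVP}.

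\section{Problem Statement}

Let $\{X_t\}_{t\in\mathbb Z}$ be a stationary ergodic source on a finite alphabet $\X$, with entropy rate $h$. We write $X^t=(X_1,\dots,X_t)$, which is empty for $t\leq0$, and $X^-=(\dots,X_{-1},X_0)$. Logarithms are to base two, and $\|\cdot\|$ is total variation distance.

The distortion function is $\rho:\X\times\mathcal Z\to\mathbb R$, with $\mathcal Z$ finite. Subtracting a function of $x$ shifts all distortions by a constant, so we assume $\min_z\rho(x,z)=0$ for every $x$. Let $\Delta=\max\rho$.

In an $(R_0,R,n)$ code, the key $\omega$ is uniform on $[2^{nR_0}]$ and independent of the source. The encoder maps $(X^n,\omega)$ to a message $I\in[2^{nR}]$, and the decoder maps $(I,\omega)$ to $\hat X^n$. Both may be randomized. The triple $(R_0,R,D)$ is \emph{achievable with delay $d\geq1$} if some sequence of codes has $\Prob(\hat X^n\neq X^n)\to0$ and
\begin{equation}\label{criterion}
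\liminf_{n\to\infty}\ \frac1n\sum_{t=1}^n\min_{z_t(\cdot)}\E\,\rho\big(X_t,z_t(I,X^{t-d})\big)\geq D .
\end{equation}
Let $\Sr_d$ be the closure of the set of achievable triples.

\section{Main Results}

For a nonnegative vector $\nu$ on $\X^m$, let
\[
\ell_m(\nu)=\min_{z_1(\cdot),\dots,z_m(\cdot)}\ \sum_{x^m}\nu(x^m)\sum_{t=1}^m\rho\big(x_t,z_t(x^{t-d})\big).
\]
When $\nu$ is a distribution, this is the total distortion of an eavesdropper whose belief is $\nu$. Define
\begin{equation}\label{Dm}
D_d^{(m)}(R_0)=\sup\Big\{\tfrac1m\E\,\ell_m\big(P_{X^m|U,X^-}\big)\ :\ H(X^m|U,X^-)\leq mR_0\Big\},
\end{equation}
where $U$ is any finite-valued variable jointly distributed with $(X^-,X^m)$. This function is nondecreasing, and it is concave by time sharing. Guessing the most likely sequence gives $\ell_m(\nu)\leq m\Delta(1-\max\nu)\leq m\Delta H(\nu)$. Hence $D_d^{(m)}$ is continuous on $[0,\infty)$.

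\begin{theorem}\label{thm:main}
For every stationary ergodic source and every $d\geq1$, the limit $D_d=\lim_m D_d^{(m)}$ exists, and
\[
\Sr_d=\{(R_0,R,D):\ R_0\geq0,\ R\geq h,\ D\leq D_d(R_0)\}.
\]
For every $m$ and $R_0$,
\begin{equation}\label{sandwich}
0\leq D_d(R_0)-D_d^{(m)}(R_0)\leq \frac{(d-1)\Delta}{m}.
\end{equation}
In particular, $\Sr_1$ is the closure of the set of triples for which some $U$ satisfies
\[
R_0\geq H(X_1|U,X^-),\qquad R\geq h,\qquad D\leq\min_{z(\cdot)}\E\,\rho\big(X_1,z(U,X^-)\big).
\]
\end{theorem}

For a memoryless source the past $X^-$ can be deleted from \eqref{Dm}; see Section \ref{sec:lp}. The case $m=d=1$ is then \eqref{cuff}, and the case $m=d$ corresponds to the inner bound of \cite{SC14}.

The next result shows that the limit in $m$ is necessary. Say that a region has a \emph{finite-letter characterization} if it is defined by a first-order formula over the real numbers, built from real constants, $+$, $\times$, $<$ and $\log$. This covers any finite expression in entropies, mutual informations and expectations of finitely many variables with bounded alphabets. It allows Markov constraints, nested maxima and minima, closures and convex hulls. The formula and its alphabet bounds may depend on the source, the distortion function and the delay.

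Our example is the i.i.d.\ uniform source on the seven binary strings of length $0$, $1$ or $2$. Write $|x|$ for the length of $x$. The eavesdropper outputs a list $z\subseteq\X$, and he pays for missing the true letter and for each wrong entry:
\begin{equation}\label{example}
\rho(x,z)=c_{|x|}\mathbf 1\{x\notin z\}+\sum_{y\in z\setminus\{x\}}f_{|y|},\qquad
(c_0,c_1,c_2)=(0,4,3),\quad (f_0,f_1,f_2)=(0,4,1).
\end{equation}

\begin{theorem}\label{thm:no}
For this source and distortion function, and for all integers $d\geq2$ and $j\geq2$, the function $D_d$ is affine with slope $3+1/j$ on an interval of positive length. Consequently, $\Sr_d$ has no finite-letter characterization for any $d\geq2$.
\end{theorem}

A simple description returns when the delay is long. For an i.i.d.\ source with distribution $p_0$, define
\[
D_\infty(r)=\sup\ \min_{z(\cdot)}\E\,\rho\big(X,z(T,U)\big),
\]
where the supremum is over finite-valued $(T,K,U,X)$ with
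\begin{equation}\label{Dinf}
X\sim p_0,\quad X\perp(T,K),\quad U\perp(T,K),\quad H(X|T,K,U)=0,\quad H(K|T)\leq r.
\end{equation}
Here $T$ is a time-sharing variable, $K$ is a key, and $U$ is the ciphertext of a single letter. The ciphertext says nothing about the key, so the key can be reused until the plaintext is disclosed. Let $R_d(D)=\inf\{R_0:D_d(R_0)\geq D\}$, with $\inf\emptyset=\infty$.

\begin{theorem}\label{thm:long}
For every i.i.d.\ source, every $d\geq1$ and every $r\geq0$,
\begin{equation}\label{long}
D_\infty(r)\leq D_d(r/d)\leq D_\infty(r)+\tfrac32\Delta\,(|\X|/d)^{1/3}.
\end{equation}
Hence $d\,R_d(D)\to\inf\{r:D_\infty(r)\geq D\}$ as $d\to\infty$, for every $D$.
\end{theorem}

We do not claim that the exponent $1/3$ is optimal, or that the alphabets in \eqref{Dinf} can be bounded.

\section{Converse}\label{sec:converse}

Fix $m$. We show that every achievable triple satisfies
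\begin{equation}\label{outer}
R\geq h,\qquad D\leq D_d^{(m)}(R_0)+(d-1)\Delta/m .
\end{equation}

\begin{IEEEproof}
Fano's inequality gives $H(X^n|I,\omega)=o(n)$. Therefore $H(X^n)=H(X^n|\omega)\leq nR+o(n)$, so $R\geq h$. It also follows that $H(X^n|I)\leq nR_0+o(n)$.

Let $N=\lfloor n/m\rfloor$, and put $B_\tau=X_{\tau+1}^{\tau+m}$ for $\tau\in\{0,m,\dots,(N-1)m\}$. By the chain rule,
\begin{equation}\label{conv1}
\sum_\tau H(B_\tau|I,X^\tau)\leq nR_0+o(n).
\end{equation}
From the $d$th position of $B_\tau$ onward, the eavesdropper knows $X^\tau$. Each earlier position costs him at most $\Delta$. Thus
\begin{equation}\label{conv2}
nD-o(n)\leq\sum_\tau\Big(\E\,\ell_m\big(P_{B_\tau|I,X^\tau}\big)+(d-1)\Delta\Big).
\end{equation}

It remains to replace the finite past by the infinite past. Let $q_\tau(i,b)$ be the function $\Prob(I=i,B_\tau=b\,|\,X^\tau=\cdot\,)$, evaluated at the last $\tau$ symbols of $X^-$. By stationarity,
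\[
\sum_i q_\tau(i,b)=\mu_\tau(b):=\Prob(X^m=b\,|\,X_{1-\tau}^0).
\]
Let $\mu(b)=\Prob(X^m=b\,|\,X^-)$. Martingale convergence gives $\E\|\mu_\tau-\mu\|\to0$ as $\tau\to\infty$. Introduce a new label $\bar b$ for each $b\in\X^m$, and define $U_\tau$ by
\begin{align*}
\Prob(U_\tau=i,\,X^m=b\,|\,X^-)&=q_\tau(i,b)\min\{1,\mu(b)/\mu_\tau(b)\},\\
\Prob(U_\tau=\bar b,\,X^m=b\,|\,X^-)&=(\mu(b)-\mu_\tau(b))^+ .
\end{align*}
The first line is read as zero when $\mu_\tau(b)=0$. For each $b$ these probabilities sum to $\mu(b)$, as required.

The label $\bar b$ determines $X^m$, so it contributes no entropy. The function $v\mapsto\sum_b v_b\log(\sum_{b'}v_{b'}/v_b)$ is nondecreasing in each coordinate, and each vector $q_\tau(i,\cdot)$ has only been decreased. Hence
\[
H(X^m|U_\tau,X^-)\leq H(B_\tau|I,X^\tau).
\]
The total mass removed from these vectors is $\|\mu_\tau-\mu\|$. Since $\ell_m$ is homogeneous, and removing mass $\epsilon$ lowers it by at most $m\Delta\epsilon$,
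\[
\E\,\ell_m\big(P_{X^m|U_\tau,X^-}\big)\geq\E\,\ell_m\big(P_{B_\tau|I,X^\tau}\big)-m\Delta\,\E\|\mu_\tau-\mu\| .
\]
Take $U=(Q,U_Q)$, where $Q$ is an independent uniform choice of $\tau$. Then \eqref{conv1} and \eqref{conv2} give
\[
D\leq D_d^{(m)}(R_0+o(1))+(d-1)\Delta/m+o(1).
\]
Continuity of $D_d^{(m)}$ yields \eqref{outer}.
\end{IEEEproof}

\section{Achievability}\label{sec:ach}

Fix $m$ and $U$, and let $\nu$ be the random distribution $P_{X^m|U,X^-}$. Put $\eta_*=\E H(\nu)=H(X^m|U,X^-)$. We show that $(R_0,R,\frac1m\E\,\ell_m(\nu))$ is achievable whenever $R>h$ and $R_0>\eta_*/m$.

The natural scheme reveals a copy of $U$ for each block. For a source with memory this can fail, because the variables revealed for later blocks carry information about earlier ones. Instead we reveal a table with one entry for every possible past. The eavesdropper is not told which entries will be used.

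\begin{IEEEproof}
\emph{The table.} Let $N=\lfloor n/m^2\rfloor-1$. We use the blocks $B_\tau=X_{\tau+1}^{\tau+m}$ with $\tau$ in
\[
\mathcal B=\{j(Nm+1)+im:\ 0\leq j<m,\ 0\leq i<N\}.
\]
They form $m$ runs, one in each phase modulo $m$, and they leave at most $2m^2$ positions of $[n]$ uncovered.

For each $\tau\in\mathcal B$ and each $x^\tau$ of positive probability, draw a distribution $\nu[x^\tau]$ from the conditional law of $\nu$ given $X_{1-\tau}^0=x^\tau$. For each uncovered position $t$ and each $x^{t-1}$ of positive probability, draw a letter from $P_{X_t|X^{t-1}=x^{t-1}}$. All draws are independent, and $W$ denotes the whole table.

Given $W$, generate $X^n$ from left to right. Draw $B_\tau$ from $\nu[X^\tau]$, and copy each uncovered letter from the entry indexed by its past. The entries for time $\tau$ are independent of $X^\tau$, and
\[
\E\,\nu[x^\tau]=\Prob(X^m=\cdot\,|\,X_{1-\tau}^0=x^\tau).
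\]
By induction, $X^n$ has exactly the law of the source, and each $\nu[X^\tau]$ has the law of $\nu$.

Given $(W,X^\tau)$, the block $B_\tau$ has law $\nu[X^\tau]$. Granting the eavesdropper $X^\tau$ throughout this block can only help him, so
\begin{equation}\label{ach1}
\E\,\ell_n(P_{X^n|W})\geq|\mathcal B|\,\E\,\ell_m(\nu)=\frac nm\,\E\,\ell_m(\nu)-O(1).
\end{equation}

\emph{The conditional entropy.} We claim that
\begin{equation}\label{ach2}
-\tfrac1n\log P_{X^n|W}(X^n|W)\to\eta_*/m\quad\text{in probability.}
\end{equation}
The logarithm is the sum over $\tau\in\mathcal B$ of the terms $-\log\nu[X^\tau](B_\tau)$, which have uniformly bounded second moments. Let $\sigma$ be the shift, and put $\eta_\tau=\E[H(\nu)|X_{1-\tau}^0]$ and $\eta=\E[H(\nu)|X^-]$. Given $X^\tau$ and the entries used earlier, the term with index $\tau$ has mean $\eta_\tau\circ\sigma^\tau$. Martingale differences are orthogonal, and $\eta_\tau\to\eta$ in $L^1$. It is therefore enough to find the limit of $\frac1n\sum_{\tau\in\mathcal B}\eta\circ\sigma^\tau$.

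By the mean ergodic theorem, $\frac1N\sum_{i<N}\eta\circ\sigma^{im}$ converges in $L^1$ to a $\sigma^m$-invariant function $\bar\eta$ with mean $\eta_*$. By stationarity, the average over run $j$ converges in $L^1$ to $\bar\eta\circ\sigma^j$. The sum $\sum_{j<m}\bar\eta\circ\sigma^j$ is $\sigma$-invariant, so it equals $m\eta_*$ by ergodicity. Since $N/n\to1/m^2$, this proves \eqref{ach2}.

\emph{The code.} If $\hat\pi$ is the empirical distribution of $M$ independent samples from $\pi$, then for every $a$,
\begin{equation}\label{sampling}
\E\|\hat\pi-\pi\|\leq\pi\{y:\pi(y)<2^{-a}\}+\sqrt{2^a/M}.
\end{equation}
To see this, bound $\E|\hat\pi(y)-\pi(y)|$ by $2\pi(y)$ when $\pi(y)<2^{-a}$. Bound it by $\sqrt{\pi(y)/M}$ on the remaining letters, of which there are at most $2^a$, and apply Cauchy--Schwarz.

Draw independent copies $W_i$ of $W$ for $i\in[2^{nR}]$. Given these, draw $x(i,k)\sim P_{X^n|W=W_i}$ independently for $k\in[2^{nR_0}]$. Let $\tilde P$ be the law under which $(I,\omega)$ is uniform and $X^n=x(I,\omega)$. Then, in probability over the codebook, the following hold.
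\begin{enumerate}
\item $\|\tilde P_{X^n\omega}-P_{X^n}P_\omega\|\to0$. For fixed $k$, the words $x(i,k)$ are i.i.d.\ with law $P_{X^n}$. Apply \eqref{sampling} with $a=n(R+h)/2$, together with the Shannon--McMillan theorem.
\item The average over $i$ of $\|\tilde P_{X^n|I=i}-P_{X^n|W=W_i}\|$ tends to zero. Apply \eqref{sampling} with $a=n(R_0+\eta_*/m)/2$, together with \eqref{ach2}.
\item The average over $i$ of $\frac1n\ell_n(P_{X^n|W=W_i})$ differs from its mean by $o(1)$, by Chebyshev's inequality.
\end{enumerate}
Fix a sequence of codebooks with all three properties. Use $\tilde P_{I|X^n,\omega}$ as the encoder, extended arbitrarily where it is undefined, and use $x(I,\omega)$ as the decoder. By 1), the true law of $(X^n,\omega,I)$ is within $o(1)$ of $\tilde P$, under which the decoder never errs. By 2), 3) and \eqref{ach1}, every eavesdropper has average distortion at least $\frac1m\E\,\ell_m(\nu)-o(1)$ under $\tilde P$. The same then holds under the true law.
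\end{IEEEproof}

Taking closures, $\Sr_d$ contains every triple with $R\geq h$ and $D\leq D_d^{(m)}(R_0)$. Comparison with \eqref{outer} gives $D_d^{(m')}\leq D_d^{(m)}+(d-1)\Delta/m$ for all $m$ and $m'$. So $D_d^{(m)}$ converges uniformly to its supremum $D_d$, which is concave and continuous. This completes the proof of Theorem \ref{thm:main}.

\section{Linear Program Characterization}\label{sec:lp}

Each deterministic strategy $(z_1,\dots,z_m)$ is optimal on a polytope of distributions on $\X^m$. These finitely many polytopes cover the simplex, and $\ell_m$ is linear on each. Let $\mathcal P$ be the finite set of all their vertices.

\begin{theorem}\label{thm:lp}
Suppose the source is Markov of finite order $k\geq0$. Let $Y=X_{1-k}^0$ be its state, with distribution $p(y)$. Then $mD_d^{(m)}(R_0)$ is the value of the linear program
\begin{align*}
\text{maximize}\quad&\sum_{y}p(y)\sum_{\nu\in\mathcal P}w(y,\nu)\,\ell_m(\nu)\\
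\text{subject to}\quad& w\geq0,\qquad \sum_{y}p(y)\sum_{\nu\in\mathcal P}w(y,\nu)H(\nu)\leq mR_0,\\
&\sum_{\nu\in\mathcal P}w(y,\nu)\,\nu=P_{X^m|Y=y}\quad\text{whenever } p(y)>0.
\end{align*}
\end{theorem}

\begin{IEEEproof}
Given $U$, write $P_{X^m|U,X^-}$ as a mixture of the vertices of a polytope containing it, using a fixed measurable rule. This preserves $\ell_m$, and by concavity it does not increase the average entropy. The conditional expectations of the weights given $Y$ form a feasible $w$ with the same objective. Conversely, a feasible $w$ defines $U$ through $\Prob(U=\nu,X^m=b\,|\,X^-)=w(Y,\nu)\nu(b)$.
\end{IEEEproof}

For Markov sources, the program with $m=1$ therefore gives $\Sr_1$ exactly. For $d\geq2$, the programs compute $\Sr_d$ to any prescribed accuracy, by \eqref{sandwich}. When $k=0$, the proof shows that $(U,X^m)$ may be taken independent of $X^-$. We accordingly drop $X^-$ from \eqref{Dm} for i.i.d.\ sources.

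\section{Absence of a Finite-Letter Characterization}

We now prove Theorem \ref{thm:no}. The first step reduces the example to a combinatorial problem about where to spend key bits. Let $A_t=|X_t|$. For $a\in\{0,1,2\}$ and $S\geq0$, define
\[
\gamma_a(S)=\min\{c_a,\,f_a(2^S-1)\}=f_a\big(2^{\min\{S,a\}}-1\big).
\]
Each $\gamma_a$ is nondecreasing, and it is convex between consecutive integers. At $S=0,1,2$, the values of $\gamma_1$ are $0,4,4$ and the values of $\gamma_2$ are $0,1,3$. The eavesdropper can decide separately whether to list each letter. So for any distribution $\pi$ on $\X$,
\begin{equation}\label{surprise}
\min_z\E_\pi\rho(X,z)=\sum_x\min\big\{c_{|x|}\pi(x),\,f_{|x|}(1-\pi(x))\big\}=\E_\pi\,\gamma_{|X|}\big(-\log\pi(X)\big).
\end{equation}

Call $(t-d,t]\cap[m]$ the \emph{window} of $t$. For $s\in\mathbb R_+^m$, let $S_t$ be the sum of $s$ over the window of $t$. For $\lambda>0$, define
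\begin{equation}\label{G}
G_\lambda(a^m)=\max_{s\in\mathbb Z_+^m}\ \sum_{t=1}^m\big(\gamma_{a_t}(S_t)-\lambda s_t\big),
\qquad
V(\lambda)=\max_{R_0\geq0}\{D_d(R_0)-\lambda R_0\}.
\end{equation}

\begin{lemma}\label{lem:G}
$V(\lambda)=\lim_{m}\frac1m\E\,G_\lambda(A^m)$.
\end{lemma}

\begin{IEEEproof}
By \eqref{sandwich}, it suffices to show that
\begin{equation}\label{lagr}
\sup_U\big\{\E\,\ell_m(P_{X^m|U})-\lambda H(X^m|U)\big\}=\E\,G_\lambda(A^m).
\end{equation}

First, allowing real $s\geq0$ in \eqref{G} does not increase the maximum. Given such an $s$, let $\Sigma_t=s_1+\dots+s_t$. Take $\theta$ uniform on $[0,1)$, and put
\[
\hat s_t=\lfloor\Sigma_t+\theta\rfloor-\lfloor\Sigma_{t-1}+\theta\rfloor\in\mathbb Z_+ .
\]
Then $\E\hat s_t=s_t$. The window sum $\hat S_t$ telescopes, so it has mean $S_t$ and lies in $\{\lfloor S_t\rfloor,\lfloor S_t\rfloor+1\}$. By Jensen's inequality, the expected objective of $\hat s$ is at least the objective of $s$.

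Now take any distribution $\nu$ on $\X^m$. For $x^m$ in its support, put $s_t=-\log\nu(x_t|x^{t-1})$. Then $S_t$ is minus the logarithm of the probability of the whole window given $x^{t-d}$. Hence $-\log\nu(x_t|x^{t-d})\leq S_t$. By \eqref{surprise},
\[
\ell_m(\nu)-\lambda H(\nu)\leq\E_\nu\sum_t\big(\gamma_{A_t}(S_t)-\lambda s_t\big)\leq\E_\nu\,G_\lambda(A^m).
\]
Taking $\nu=P_{X^m|U}$ and averaging proves ``$\leq$'' in \eqref{lagr}.

For the reverse inequality, choose a maximizer $s$ in \eqref{G} as a function of $A^m$. Place $s_t$ independent fair key bits at each position $t$. Form $C_t$ by adding, modulo two, $k_t=\min\{S_t,A_t\}$ distinct key bits from the window of $t$ to the first $k_t$ bits of $X_t$. Which key bits are used is determined by $A^m$. Let $U=(A^m,C^m)$.

Given $A^m$, the source bits are uniform. So the key bits remain independent and fair given $U$. Together with $U$ they determine $X^m$, which gives $H(X^m|U)\leq\E\sum_ts_t$. Also, $X^{t-d}$ is determined by $U$ and the key bits at positions up to $t-d$. Given $(U,X^{t-d})$, the letter $X_t$ is therefore uniform on $2^{k_t}$ strings of length $A_t$. By \eqref{surprise}, the distortion at time $t$ is $\gamma_{A_t}(k_t)=\gamma_{A_t}(S_t)$.
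\end{IEEEproof}

Split the positions with $a_t\neq0$ into \emph{clusters}, starting a new cluster after every gap of length at least $d$ between consecutive such positions. Windows from different clusters are disjoint. Thus $G_\lambda(a^m)$ is a sum of one term for each cluster, and each term is convex in $\lambda$.

Let $\Gamma_j$ be the cluster whose nonzero entries are $j+1$ consecutive copies of the triple $(1,2,1)$, with successive nonzero entries at distance exactly $d-1$.

\begin{lemma}\label{lem:chain}
For $3\leq\lambda\leq4$, a copy of $\Gamma_j$ whose windows all have length $d$ contributes
\[
(j+1)(11-2\lambda)+\big(j(\lambda-3)-1\big)^+ .
\]
\end{lemma}

\begin{IEEEproof}
Since $d\geq2$, successive windows share exactly one endpoint, and all other pairs of windows are disjoint. A bit in the interior of a window can be moved to an endpoint without loss. We may therefore picture a chain of slots, with each entry served by the slot on its left and the slot on its right.

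Because $\lambda\leq4$, we may assume that every entry of type $1$ receives a bit. These entries then contribute $8(j+1)$.

Let $y_0,\dots,y_{j+1}$ be the numbers of bits in the slots that bound the triples. These slots serve only entries of type $1$, so we may take $y_i\in\{0,1\}$. The two inner slots of triple $i$ must then hold at least $u_i=2-y_{i-1}-y_i$ bits in total. Exactly $u_i$ is optimal, since every increment of $\gamma_2$ is less than $\lambda$.

We have $\gamma_2(u_i)=\frac32u_i-\frac12\mathbf 1\{y_{i-1}\neq y_i\}$. So the objective equals
\begin{align*}
&8(j+1)+\sum_{i=1}^{j+1}\big(\gamma_2(u_i)-\lambda u_i\big)-\lambda\sum_{i=0}^{j+1}y_i\\
&\qquad=(j+1)(11-2\lambda)+(\lambda-3)\sum_{i=1}^{j}y_i-\frac32(y_0+y_{j+1})-\frac12\sum_{i=1}^{j+1}\mathbf 1\{y_{i-1}\neq y_i\}.
\end{align*}
If $y$ is not identically zero, the last two terms subtract at least $1$, while the second term adds at most $j(\lambda-3)$. Both bounds are attained by $y=(0,1,\dots,1,0)$. Comparing this with $y=0$ proves the lemma.
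\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:no}]
Fix $j\geq2$. Let $\lambda=3+1/j$ and $0<\epsilon\leq1/j$. Pad $\Gamma_j$ with $d-1$ zeros on each side, and let $p_j>0$ be the probability of the resulting word. Its expected number of occurrences in $A^m$ is $p_jm-O(1)$, and each occurrence is a separate cluster.

By Lemma \ref{lem:chain}, each occurrence adds $j\epsilon$ to $G_{\lambda+\epsilon}+G_{\lambda-\epsilon}-2G_\lambda$. By convexity, every other cluster adds a nonnegative amount. Lemma \ref{lem:G} now gives
\[
V(\lambda+\epsilon)+V(\lambda-\epsilon)-2V(\lambda)\geq jp_j\epsilon .
\]
If $R_\pm$ attain $V(\lambda\pm\epsilon)$, the left side is at most $\epsilon(R_--R_+)$. So $R_--R_+\geq jp_j$. Since $D_d$ is bounded and continuous, every limit point of $R_\pm$ as $\epsilon\to0$ attains $V(\lambda)$. By concavity, $D_d$ is affine with slope $\lambda$ on an interval of length at least $jp_j$.

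Wilkie's theorem \cite{Wilkie} states that every subset of $\mathbb R$ that is first-order definable, with real parameters, in $(\mathbb R,+,\times,<,\exp)$ is a finite union of points and intervals. Suppose $\Sr_d$ had a finite-letter characterization. Then $D_d$ would be definable, and so would
\[
\Lambda=\{\lambda:\ D_d\text{ is affine with slope }\lambda\text{ on some interval of positive length}\}.
\]
Different slopes belong to intervals with disjoint interiors, so $\Lambda$ is countable. We have just shown that it is infinite. A countably infinite set is not a finite union of points and intervals, which is a contradiction.
\end{IEEEproof}

\section{Long Delays}

\begin{IEEEproof}[Proof of Theorem \ref{thm:long}]
For the lower bound, take variables satisfying \eqref{Dinf}, and write $X=g(T,K,U)$. Draw $(T,K)$ once, draw independent copies $U_1,\dots,U_d$ of $U$, and set $X_t=g(T,K,U_t)$. Given $(T,K)$, the letters $X_t$ are i.i.d.\ with law $p_0$. We have $H(X^d|T,U^d)\leq H(K|T)\leq r$, and the posterior of $X_t$ given $(T,U^d)$ depends only on $(T,U_t)$. No letter is disclosed within a block of length $d$. Hence
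\[
D_\infty(r)\leq D_d^{(d)}(r/d)\leq D_d(r/d).
\]

For the upper bound, note first that $D_\infty$ is concave. Two choices in \eqref{Dinf} can be mixed by adding a coin to $T$ and letting $U$ consist of both ciphertexts, drawn independently. Since $0\leq D_\infty\leq\Delta$, it follows that
\begin{equation}\label{scale}
D_\infty(cr)\leq cD_\infty(r)\leq D_\infty(r)+(c-1)\Delta\qquad(c\geq1).
\end{equation}

Let $L=\lceil(|\X|d^2)^{1/3}\rceil$ and $m\geq2L$. Let $W$ be any finite-valued variable with $H(X^m|W)\leq mr/d$. Put $\delta_t=\min_{z(\cdot)}\E\,\rho(X_t,z(W,X^{t-d}))$. Choose $Q$ uniformly from $\{0,\dots,m-L\}$ and $J$ uniformly from $[L]$, independently of each other and of $(W,X^m)$. Define
\[
T=(Q,W,X^{Q+1-d}),\qquad K=X_{Q+1}^{Q+L},\qquad X'=K_J .
\]

Given $Q=\tau$, the conditional entropy of $K$ given $T$ is at most the sum of $H(X_t|W,X^{t-1})$ over positive $t$ with $\tau+2-d\leq t\leq\tau+L$. Each $t$ occurs for at most $d+L-1$ values of $\tau$. Therefore
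\[
H(K|T)\leq cr,\qquad c=\frac{d+L-1}{d}\cdot\frac{m}{m-L+1}.
\]
Given $(Q,J)$, the variable $T$ is a function of $(W,X^{Q+J-d})$. So
\[
\min_{z(\cdot)}\E\,\rho\big(X',z(T,J)\big)\geq\E\,\delta_{Q+J}\geq\frac1m\sum_{t=1}^m\delta_t-\frac{2L\Delta}m .
\]

The only condition of \eqref{Dinf} that may fail is the independence of $X'$ and $(T,K)$. Given $(T,K)$, the letter $X'$ is distributed as the type $\hat p_K$ of $K$. Since $K$ consists of $L$ i.i.d.\ letters,
\[
\E\|\hat p_K-p_0\|\leq\tfrac12\sqrt{|\X|/L}.
\]
For each $k$, take a maximal coupling of $\hat p_k$ with $p_0$. Let $F$ be an independent random table in which $F(k,x')$ has the conditional law of the second coordinate of this coupling, given that the first is $x'$. Set $U=(J,F)$ and $X=F(K,K_J)$.

Now $X$ has law $p_0$ given $(T,K)$, so \eqref{Dinf} holds with $cr$ in place of $r$. Moreover, $\Prob(X\neq X')\leq\frac12\sqrt{|\X|/L}$, and $F$ is independent of $(X',T,J)$. It follows that
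\[
\frac1m\sum_{t=1}^m\delta_t\leq D_\infty(cr)+\frac\Delta2\sqrt{|\X|/L}+\frac{2L\Delta}{m}.
\]
Take the supremum over $W$, apply \eqref{scale}, and let $m\to\infty$. This gives
\[
D_d(r/d)\leq D_\infty(r)+\Delta\frac{L-1}{d}+\frac\Delta2\sqrt{|\X|/L},
\]
and our choice of $L$ yields \eqref{long}.

Finally, if $D_\infty(r)\geq D$, then $dR_d(D)\leq r$ for every $d$. If $D_\infty(r)<D$, then $dR_d(D)\geq r$ for all large $d$. This proves the limit.
\end{IEEEproof}

\section{Binary Source with Hamming Distortion}

Under Hamming distortion, a posterior probability $a$ of a one costs the eavesdropper $\min\{a,1-a\}$. With $h_2$ the binary entropy function, we use the bounds
\begin{equation}\label{binary}
\min\{a,1-a\}\leq\tfrac12h_2(a),\qquad \min\{a,1-a\}\leq a\min\{1,\log(1/a)\}.
\end{equation}
Both follow by considering $[0,\frac12]$ and $[\frac12,1]$ separately and using concavity.

\emph{Memory.} For any stationary ergodic binary source, let $q=\Prob(X_1=1|X^-)$. Then
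\[
D_1(R_0)=\min\big\{R_0/2,\ \E\min\{q,1-q\}\big\}.
\]
The upper bound follows from \eqref{binary} and from ignoring $U$. For the lower bound, let $U$ leave a fair posterior with conditional probability $2\theta\min\{q,1-q\}$ given $X^-$, where $\theta\in[0,1]$, and let it reveal $X_1$ otherwise.

\emph{Long delay.} From now on the source is i.i.d.\ Bernoulli-$p$ with $0<p\leq1/2$. Under \eqref{Dinf}, the posterior probability of the true letter given $(T,U)$ is at least $P(K|T)$. By \eqref{binary} and the independence of $X$ and $(T,K)$, the distortion is at most
\[
\E\big[X\log(1/P(K|T))\big]=pH(K|T).
\]
It is also at most $p$. Conversely, let $K$ be a fair bit. Let $U=(Y_0,Y_1)$ equal $(0,0)$, $(1,0)$ or $(0,1)$ with probabilities $1-2p$, $p$ and $p$, and let $X=Y_K$. This forces distortion $p$ with $r=1$. Hence $D_\infty(r)=p\min\{r,1\}$, and
\[
\lim_{d\to\infty}d\,R_d(D)=D/p\qquad(0\leq D\leq p).
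\]
The outer bound of \cite{SC14} gives only $dR_d(D)\geq2D$, so it is off by the factor $1/(2p)$ in the limit.

\emph{Fixed delay.} At the full distortion $D=p$ we can be more precise. For every $d\geq2$,
\begin{equation}\label{fixed}
\frac1{d-1+1/p}\leq R_d(p)\leq\frac1{d-2+1/p}.
\end{equation}

For the lower bound, define $s_t$ and $S_t$ from a distribution $\nu$ as in the proof of Lemma \ref{lem:G}. By \eqref{binary}, $\ell_m(\nu)\leq\E_\nu\sum_tX_t\min\{1,S_t\}$. Scan the sequence and mark each one that lies at least $d$ positions after the previous mark. The windows of marked positions are disjoint, so these positions contribute at most $\sum_ts_t$, which has mean $H(\nu)$. Each unmarked one contributes at most $1$. Under the source law, the gaps between marks are i.i.d.\ with mean $d-1+1/p$. Therefore
\[
D_d(R_0)\leq R_0+p-\frac1{d-1+1/p},
\]
which gives the lower bound in \eqref{fixed}.

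For the upper bound, generate the source in independent rounds. With probability $1-2p$, a round publicly outputs $00$. Otherwise it publishes two words of length $d$, and a fresh key bit selects which one is output. The words begin with $10$ and $01$ with probability $1-p$, and with $11$ and $00$ with probability $p$. Their remaining positions are independent copies of $(Y_0,Y_1)$.

The first two outputs of a round are i.i.d.\ Bernoulli-$p$, and any further outputs are fresh Bernoulli-$p$ bits. So the whole output has the law of the source. Let $U$ be the published data. The current key bit is not disclosed during its round, and the two words have no one in common. The posterior probability of a one thus never exceeds $1/2$, and the distortion is exactly $p$. By the renewal-reward theorem, key bits are used at rate $2p/(2+2p(d-2))$. Theorem \ref{thm:main} now gives the upper bound in \eqref{fixed}.

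For $d=2$ the upper bound meets the outer bound $R_2(D)\geq D$ of \cite{SC14}, and concavity gives $D_2(R_0)=\min\{R_0,p\}$. One extra step of delay therefore halves the key rate for every $p$ and every $D$. For $d\geq3$ and $p<1/2$ we have not found the exact value of $R_d(p)$, but \eqref{fixed} determines its reciprocal to within one.

\begin{thebibliography}{99}

\bibitem{Shannon}
C.~Shannon, ``Communication theory of secrecy systems,'' \emph{Bell Syst. Tech. J.}, vol.~28, pp.~656--715, 1949.

\bibitem{Cuff10}
P.~Cuff, ``A framework for partial secrecy,'' in \emph{IEEE Globecom}, 2010, arXiv:1008.0602.

\bibitem{Yamamoto}
H.~Yamamoto, ``Rate-distortion theory for the Shannon cipher system,'' \emph{IEEE Trans. Inf. Theory}, vol.~43, no.~3, pp.~827--835, 1997.

\bibitem{SC12}
C.~Schieler and P.~Cuff, ``Secrecy is cheap if the adversary must reconstruct,'' in \emph{IEEE Int. Symp. Inf. Theory}, 2012, arXiv:1205.3853.

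\bibitem{SC14}
C.~Schieler and P.~Cuff, ``Rate-distortion theory for secrecy systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~12, pp.~7584--7605, 2014, arXiv:1305.3905.

\bibitem{Korner}
J.~K\"orner, ``The concept of single-letterization in information theory,'' in \emph{Open Problems in Communication and Computation}, T.~Cover and B.~Gopinath, Eds. Springer, 1987.

\bibitem{Agarwal}
M.~Agarwal, ``Non-existence of certain kind of finite-letter mutual information characterization for a class of time-invariant Markoff channels,'' arXiv preprint, 2018.

\bibitem{Li}
C.~T.~Li, ``First-order theory of probabilistic independence and single-letter characterizations of capacity regions,'' arXiv:2108.07324, 2021.

\bibitem{Wilkie}
A.~J.~Wilkie, ``Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function,'' \emph{J. Amer. Math. Soc.}, vol.~9, no.~4, pp.~1051--1094, 1996.

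\bibitem{Cuff08}
P.~Cuff, ``Communication requirements for generating correlated random variables,'' in \emph{IEEE Int. Symp. Inf. Theory}, 2008, pp.~1393--1397.

\bibitem{Kuhn}
H.~W.~Kuhn, ``Extensive games and the problem of information,'' in \emph{Contributions to the Theory of Games II}. Princeton Univ. Press, 1953, pp.~193--216.

\bibitem{DVP}
B.~Derrida, J.~Vannimenus, and Y.~Pomeau, ``Simple frustrated systems: chains, strips and squares,'' \emph{J. Phys. C}, vol.~11, pp.~4749--4765, 1978.

\end{thebibliography}

\end{document}
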